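\documentclass{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Complete spectrum and sharp reality threshold for PDM Klein-Gordon Coulombic particles in G\"{o}del-type Som-Raychaudhuri cosmic string spacetime background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} We consider a position-dependent mass (PDM) Klein-Gordon (KG) particle in 4-vector and scalar Coulombic potentials and a magnetic field in the Som-Raychaudhuri (SR) cosmic string spacetime. The known biconfluent Heun polynomial solutions of this model are only conditionally exact and miss the Coulomb limit. We treat the model without truncation and allow the energy to be complex. In an explicit region of parameters, we prove that there are no complex energies and that there is exactly one particle and one antiparticle state for each number of nodes. Their energies obey an exact min-max formula. We derive their oscillator limit, their zero-vorticity limit, and their asymptotic form at high excitation, which contains a logarithm absent from the polynomial formula. We also find the exact threshold for the reality of the spectrum. Suppose that the scalar coupling is at least as strong as the vector one and that the combined PDM and scalar $1/r$ term is not attractive. Then the energies are real for all angular momenta if and only if a single combination of the magnetic field and the vorticity does not exceed the effective mass in magnitude. Beyond this threshold there are infinitely many normalizable modes that grow exponentially in time, and we obtain their complex energies to two orders at large angular momentum.
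\end{abstract}

\maketitle

\section{Introduction}

Cosmic strings are line defects that may have formed during phase transitions in the early universe \cite{Kibble,Vilenkin}. Their effect on quantum systems in a rotating universe is conveniently studied in the G\"{o}del-type family of spacetimes \cite{Godel,Reboucas}. The Som-Raychaudhuri (SR) member of this family \cite{Som}, with a string along its axis, has the metric
\begin{equation}
ds^{2}=-\left(dt+\alpha\Omega r^{2}d\varphi\right)^{2}+\alpha^{2}r^{2}d\varphi^{2}+dr^{2}+dz^{2},  \label{metric}
\end{equation}
where $\Omega$ is the vorticity and $\alpha>0$ is the disclination parameter. Circles about the axis with $r>1/|\Omega|$ are closed timelike curves. A free Klein-Gordon (KG) particle in this background has real, Landau-like levels \cite{Drukker,Carvalho,Furtado}.

Position-dependent mass (PDM) settings \cite{vonRoos} were brought to this background by Mustafa \cite{M22}. His central model is a PDM KG-particle in 4-vector and scalar Coulombic potentials and a magnetic field. He obtained conditionally exact energies by truncating a biconfluent Heun series. He pointed out that they do not reduce to the Coulomb energies at zero vorticity, and called for a more reliable approach. Later work on this and neighbouring models has used a shifted-$\ell$ expansion \cite{M22b}, further truncation conditions \cite{M22c,M24}, and the extended Nikiforov-Uvarov method \cite{Karayer}, which again leads to Heun polynomials. Amore and Fern\'{a}ndez \cite{Amore,Fernandez} have shown that truncation gives only isolated levels at special couplings, and have computed the other levels numerically for radial Schr\"{o}dinger operators with fixed coefficients (see also \cite{Hall}).

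In the present problem, however, the oscillator, linear and Coulomb coefficients all depend on the energy $E$. The variational theory of the flat-space KG equation \cite{Langer,Koppen} does not apply directly either, because the coefficient of $E^{2}$ is $\Omega^{2}r^{2}-1$ and changes sign. As far as we know, it has not been established how many levels the model has, how they behave as $\Omega\to0$, or whether they are real. (Growing scalar modes are known for a three-dimensional G\"{o}del black hole \cite{Gonzalez}, but the metric (\ref{metric}) has no horizon.) We address these three questions here.

The paper is arranged as follows. In section II, we derive an inequality that controls real and complex energies alike, and we deduce a sufficient condition for a real spectrum (Result 1). In section III, we construct complex energies (Result 2) and obtain a necessary and sufficient condition (Result 3). In section IV, we determine all bound states in the stable region (Result 4) and discuss (i) the KG-oscillator limit, (ii) the limit of zero vorticity, and (iii) highly excited states. Section V contains our concluding remarks.

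\section{PDM KG-Coulombic particles in G\"{o}del SR-type cosmic string spacetime: reality of the energies}

Put $\Psi=e^{i(\ell\varphi+k_{z}z-Et)}R(r)/\sqrt{r}$, with $\ell\in\mathbb{Z}$. The radial PDM KG-equation of \cite{M22} is
\begin{equation}
\left\{\partial_{r}^{2}+\frac{1}{4r^{2}}+(E+V)^{2}-\left[\Omega r(E+V)+\frac{\ell-eA_{\varphi}}{\alpha r}\right]^{2}-M-k_{z}^{2}-(m+S)^{2}\right\}R=0.  \label{radial}
\end{equation}
In the Coulombic model, $V=\beta_{1}/r$, $S=\beta_{2}/r$ and $A_{\varphi}=B_{\circ}r/2$, and the PDM function $f=e^{4\beta r}$ gives $M=\beta^{2}+\beta/r$. We write
\begin{gather}
j=\frac{\ell}{\alpha},\qquad \tilde{B}=\frac{eB_{\circ}}{2\alpha},\qquad b=\Omega\beta_{1}-\tilde{B},\qquad \mu=\sqrt{m^{2}+k_{z}^{2}+\beta^{2}},\notag\\
c=\beta+2m\beta_{2},\qquad \delta=\beta_{2}^{2}-\beta_{1}^{2},\qquad L=\sqrt{j^{2}+\delta},\qquad g(E)=c+2jb-2\beta_{1}E,  \label{par}
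\end{gather}
and $[a]_{\pm}=\max(\pm a,0)$. We assume $\Omega\neq0$ and $j^{2}+\delta\geq0$. The latter excludes fall to the centre, and it holds for every $\ell$ exactly when $\delta\geq0$. Equation (\ref{radial}) then becomes $T(E)R=0$, with
\begin{equation}
T(E)=K_{L}+(\Omega Er+b)^{2}+\frac{g(E)}{r}+2j\Omega E+\mu^{2}-E^{2};\qquad K_{\nu}=-\partial_{r}^{2}+\frac{\nu^{2}-1/4}{r^{2}}.  \label{T}
\end{equation}
We call $E\in\mathbb{C}$ an \emph{energy} if there is a nonzero solution that behaves as $r^{L+1/2}$ at the origin and is square integrable on $(0,\infty)$. Such a solution is a \emph{bound state}. For comparison, the conditionally exact energies of \cite{M22} are
\begin{equation}
E=\Omega(2n+L+j+1)\pm\sqrt{\Omega^{2}(2n+L+j+1)^{2}+\mu^{2}-4\Omega\beta_{1}\tilde{B}}.  \label{old}
\end{equation}
The last term under the root arises because the term linear in $r$ is written there with $\Omega\beta_{1}+\tilde{B}$, whereas (\ref{radial}) gives $b$.

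The operator (\ref{T}) is unchanged under each of the substitutions
\begin{equation}
(\Omega,\tilde{B},j)\to-(\Omega,\tilde{B},j),\qquad (E,\beta_{1},\tilde{B},j)\to-(E,\beta_{1},\tilde{B},j),  \label{sym}
\end{equation}
both of which reverse $b$. By the first, we may take $\Omega>0$ in all derivations.

We begin by rotating the radial half-line in the complex plane. For $E\neq0$, the standard theory of irregular singular points \cite{Olver} provides solutions
\begin{equation}
R_{\pm}\sim r^{(-1\pm\Lambda)/2}\exp\left[\mp\left(\tfrac12\Omega Er^{2}+br\right)\right];\qquad \Lambda=\frac{E^{2}-\mu^{2}}{\Omega E}-2j,  \label{asym}
\end{equation}
valid as $r\to\infty$ in the sectors $|\arg(\sqrt{\pm\Omega E}\,r)|<3\pi/4$. If $\pm\operatorname{Re}E>0$, a bound state is a multiple of $R_{\pm}$. If $\operatorname{Re}E=0$, both forms hold for $r>0$, with $|R_{\pm}|\sim r^{-1/2\mp j}e^{\mp br}$. No combination with two nonzero coefficients is then square integrable, so a bound state is again a multiple of $R_{+}$ or of $R_{-}$.

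The second substitution in (\ref{sym}) exchanges $R_{+}$ and $R_{-}$. It is therefore enough to treat $\operatorname{Re}E\geq0$ and $R\propto R_{+}$. Set
\begin{equation}
s=\sqrt{\Omega E}=\rho e^{i\theta},\qquad|\theta|\leq\pi/4,\qquad u(x)=R(x/s),\quad x>0,
\end{equation}
where $R$ is continued analytically. By (\ref{asym}), $u$ has Gaussian decay. It behaves as $x^{L+1/2}$ at the origin and satisfies $P(s)u=0$, where
\begin{gather}
P(s)=h+2j+\frac{U}{s}+\frac{b^{2}+\mu^{2}}{s^{2}}-\frac{2\beta_{1}s}{\Omega x}-\frac{s^{2}}{\Omega^{2}},  \label{P}\\
h=K_{L}+x^{2},\qquad U=2bx+\frac{c+2jb}{x},\notag
\end{gather}
and $K_{L}$ now acts on $x$. Conversely, if $|\theta|<\pi/4$, every regular square-integrable solution of $P(s)u=0$ gives a bound state $R(r)=u(sr)$, again by (\ref{asym}).

Operators are understood as quadratic forms closed from $C_{c}^{\infty}(0,\infty)$, which corresponds to our condition at the origin. The oscillator $h$ has the eigenvalues $2(2n+L+1)$, and we denote its form domain by $\mathcal{Q}$. The ground state energy of the two-dimensional Coulomb problem gives
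\begin{equation}
K_{\nu}+\frac{a}{x}\geq-\frac{[a]_{-}^{2}}{(2\nu+1)^{2}}\qquad(\nu\geq0,\ a\in\mathbb{R}).  \label{coul}
\end{equation}
Hence $1/x$, like $x$, is form-bounded by $h$ with arbitrarily small relative bound. Thus $P(s)$, $s\neq0$, is a holomorphic family of forms on $\mathcal{Q}$ with compact resolvent \cite{Kato}.

Next we need a lower bound, for $\tau>0$, on
\begin{equation}
G(\tau)=h+2j+\tau U+\tau^{2}b^{2}.
\end{equation}
For $\delta\geq0$, completing the square gives
\[
G(\tau)=K_{\sqrt{\delta}}+\left(x+\tau b+\frac{j}{x}\right)^{2}+\frac{\tau c}{x}\geq K_{\sqrt{\delta}}+\frac{\tau c}{x}.
\]
For $\delta<0$, put $d=|j|-L>0$ and suppose that $d<1$. If $j>0$, then
\[
G(\tau)=K_{0}+\left(x+\tau b+\frac{L}{x}\right)^{2}+2d+\frac{\tau(c+2db)}{x}\geq K_{0}+\frac{\tau(c+2db)}{x}.
\]
If $j<0$, let $w=x+\tau b-L/x$ and $A=\partial_{x}+w-1/(2x)$. Then $A^{\dagger}A=K_{0}+w^{2}-2-\tau b/x\geq0$. Consequently $K_{0}+w^{2}\geq(1-d)K_{0}+d(2+\tau b/x)$, and
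\[
G(\tau)=K_{0}+w^{2}-2d+\frac{\tau(c-2db)}{x}\geq(1-d)K_{0}+\frac{\tau(c-db)}{x}.
\]
In all three cases, (\ref{coul}) yields
\begin{equation}
G(\tau)\geq-\kappa^{2}\tau^{2};\qquad
\kappa=\begin{cases}\dfrac{[c]_{-}}{1+2\sqrt{\delta}}, & \delta\geq0,\\[3mm]
\dfrac{[c-2d|b|\,]_{-}}{\sqrt{1-d}}, & \delta<0,\ d<1.\end{cases}  \label{kappa}
\end{equation}
Whenever $\kappa$ appears below, one of these two cases is assumed. Note that $\kappa=0$ for every $\ell$ if $\delta\geq0$ and $c\geq0$.

For any normalized $u\in\mathcal{Q}$, with expectation values $\langle\cdot\rangle$, define
\begin{equation}
\phi_{u}(s)=\frac{\langle P(s)\rangle}{s}=\frac{b^{2}+\mu^{2}}{s^{3}}+\frac{\langle U\rangle}{s^{2}}+\frac{\langle h\rangle+2j}{s}-\frac{2\beta_{1}}{\Omega}\left\langle\frac1x\right\rangle-\frac{s}{\Omega^{2}}.  \label{phi}
\end{equation}
This function has real coefficients, and the division by $s$ has made the energy-dependent Coulomb term a constant. Let $\phi_{u}[s,\bar{s}]=(\phi_{u}(s)-\phi_{u}(\bar{s}))/(s-\bar{s})$, read as $\phi_{u}'(s)$ for real $s$. With $\tau=2\cos\theta/\rho$, the corresponding divided differences of $s^{-1}$, $s^{-2}$ and $s^{-3}$ are $-1/\rho^{2}$, $-\tau/\rho^{2}$ and $-(\tau^{2}-\rho^{-2})/\rho^{2}$. Since $\rho^{4}/\Omega^{2}=|E|^{2}$, we obtain
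\begin{align}
-\rho^{4}\phi_{u}[s,\bar{s}]&=\rho^{2}\langle G(\tau)\rangle+(4\cos^{2}\theta-1)\mu^{2}-b^{2}+|E|^{2}\notag\\
&\geq4\cos^{2}\theta\,(\mu^{2}-\kappa^{2})-\mu^{2}-b^{2}+|E|^{2}.  \label{key}
\end{align}
Taking the imaginary part of an expectation value along a rotated ray is a classical device (see, e.g., its use for $\mathcal{PT}$-symmetric oscillators in \cite{Shin}). The weight $1/s$ and the bound (\ref{kappa}) are what adapt it to the present problem.

If $E$ is a non-real energy and $u$ is its rotated bound state, then $\phi_{u}(s)=\phi_{u}(\bar{s})=0$, so the left side of (\ref{key}) vanishes. Using $4\cos^{2}\theta=2+2|\operatorname{Re}E|/|E|$, we arrive at the following.

\medskip\noindent\textbf{Result 1.} \emph{Every non-real energy satisfies}
\begin{equation}
|E|^{2}+2(\mu^{2}-\kappa^{2})\frac{|\operatorname{Re}E|}{|E|}\leq b^{2}+2\kappa^{2}-\mu^{2}.  \label{disc}
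\end{equation}
\emph{In particular, all energies are real if}
\begin{equation}
b^{2}+2\kappa^{2}\leq\mu^{2}.  \label{stable}
\end{equation}

\section{PDM KG-Coulombic particles with complex energies and the sharp reality threshold}

We now let $0<\mu<|b|$, with no restriction on $c$ or $\delta$. By (\ref{sym}) we may take $\Omega>0$ and $b<0$, and we let $j\to+\infty$. The construction is in the spirit of large-$\ell$ expansions for non-Hermitian potentials \cite{MZ}, but we shall prove that the leading terms describe actual eigenvalues. Introduce
\[
s=\frac{\xi}{2\sqrt{j}},\qquad y=x-\sqrt{j},\qquad q=\frac{x}{\sqrt{j}},\qquad v=\frac{y^{2}}{q},\qquad\zeta=4\left(1+\frac{b}{\xi}\right).
\]
Since $x+j/x=2\sqrt{j}+v/\sqrt{j}$, equation (\ref{P}) takes the exact form
\begin{equation}
P=H_{j}(\xi)+4j\,\frac{(\xi+b)^{2}+\mu^{2}}{\xi^{2}}-\frac{\xi^{2}}{4j\Omega^{2}},  \label{Pj}
\end{equation}
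where $H_{j}=-\partial_{y}^{2}+W_{j}$ acts on $y>-\sqrt{j}$ and
\begin{equation}
W_{j}=\zeta v+\frac{v^{2}}{j}+\frac{\delta-1/4}{jq^{2}}+\left(\frac{2c}{\xi}-\frac{\beta_{1}\xi}{j\Omega}\right)\frac1q.  \label{W}
\end{equation}
The term of order $j$ in (\ref{Pj}) vanishes at
\[
\xi_{0}=|b|+i\mu,\qquad\text{where}\quad\zeta=\frac{4i\mu}{\xi_{0}},\quad\operatorname{Re}\zeta=\frac{4\mu^{2}}{b^{2}+\mu^{2}}>0.
\]
Fix a small closed disc $D$ about $\xi_{0}$ on which $\operatorname{Re}\zeta\geq2a>0$. The identity $q+1/q=2+v/j$ shows that the last two terms of (\ref{W}) are $O(1+v/j+v^{2}/j^{3})$. Hence there is a constant $C$ such that, for large $j$ and all $\xi\in D$,
\begin{equation}
\operatorname{Re}W_{j}\geq av+\frac{v^{2}}{2j}-C,\qquad|W_{j}|\leq C\left(1+v+\frac{v^{2}}{j}\right),\qquad v\geq\frac{y^{2}}{1+|y|}.  \label{sector}
\end{equation}
So $H_{j}(\xi)$ is m-sectorial, and $\mathcal{R}_{j}(\xi)=(H_{j}(\xi)+C+1)^{-1}$ exists and is holomorphic in $\xi$. We extend it by zero to $L^{2}(\mathbb{R})$. Let $\mathcal{R}_{\infty}(\xi)$ be the same resolvent for the complex oscillator
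\[
H_{\infty}(\xi)=-\partial_{y}^{2}+\zeta y^{2}+2c/\xi,\qquad y\in\mathbb{R}.
\]

We claim that $\|\mathcal{R}_{j}-\mathcal{R}_{\infty}\|\to0$ uniformly on $D$. Take any sequence $j\to\infty$, points $\xi_{j}\to\xi$ in $D$, and unit vectors $f_{j}$ converging weakly to some $f$. For $u_{j}=\mathcal{R}_{j}(\xi_{j})f_{j}$, (\ref{sector}) gives
\[
\|u_{j}'\|^{2}+a\int v|u_{j}|^{2}dy+\|u_{j}\|^{2}\leq\|u_{j}\|.
\]
By Rellich's criterion and the last bound in (\ref{sector}), the $u_{j}$ are precompact in $L^{2}(\mathbb{R})$. Any limit point $u$ has $u'\in L^{2}$, and also $yu\in L^{2}$ by Fatou's lemma. It solves $(H_{\infty}(\xi)+C+1)u=f$, because $W_{j}\to\zeta y^{2}+2c/\xi$ locally uniformly. Therefore $u_{j}\to\mathcal{R}_{\infty}(\xi)f$ in norm. The vectors $\mathcal{R}_{\infty}(\xi_{j})f_{j}$ have the same limit, since $\mathcal{R}_{\infty}$ is compact and norm-continuous in $\xi$. As the sequences were arbitrary, the claim follows.

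The eigenvalues of $H_{\infty}(\xi)$ are $e_{n}(\xi)=(2n+1)\sqrt{\zeta}+2c/\xi$, and they are algebraically simple \cite{Davies}. Simple isolated eigenvalues persist under norm convergence of resolvents and depend holomorphically on parameters \cite{Kato}. So, for fixed $n$ and after shrinking $D$, the operator $H_{j}(\xi)$ has for large $j$ a holomorphic eigenvalue $e_{n,j}(\xi)$ that tends to $e_{n}(\xi)$ uniformly. By (\ref{Pj}), $P$ has a null vector whenever
\begin{equation}
(\xi-\xi_{0})(\xi-\bar{\xi}_{0})+\frac{\xi^{2}}{4j}\left[e_{n,j}(\xi)-\frac{\xi^{2}}{4j\Omega^{2}}\right]=0.
\end{equation}
Rouch\'{e}'s theorem provides a root that tends to $\xi_{0}$. Substituting it back, we find
\begin{equation}
\xi=\xi_{0}\left[1+\frac{i}{4\mu j}\left(c+(2n+1)\sqrt{i\mu\xi_{0}}\right)+o(1/j)\right],  \label{xi}
\end{equation}
with the principal square root. Finally, $\arg s=\arg\xi\to\arctan(\mu/|b|)$, which is less than $\pi/4$ precisely because $\mu<|b|$. The null vector can thus be rotated back to a bound state with Gaussian decay on the physical half-line, and its energy is $E=\xi^{2}/(4j\Omega)$. Restoring the signs by (\ref{sym}), we have proved the following.

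\medskip\noindent\textbf{Result 2.} \emph{Let $0<\mu<|b|$ and fix $n\geq0$. For all sufficiently large $|\ell|$ with $b\ell<0$, there is a non-real energy}
\begin{equation}
E=\frac{(|b|+i\mu)^{2}}{4j\Omega}\left[1+\frac{i}{2\mu|j|}\left(c+(2n+1)\sqrt{i\mu(|b|+i\mu)}\right)+o(1/|j|)\right].  \label{complex}
\end{equation}
\emph{Its complex conjugate is also an energy. One mode of each pair grows in time, at a rate asymptotic to $\mu|b|/(2|j\Omega|)$.}

\medskip When $\kappa=0$, Results 1 and 2 are exactly complementary.

\medskip\noindent\textbf{Result 3.} \emph{Let $\beta_{2}^{2}\geq\beta_{1}^{2}$, $\beta+2m\beta_{2}\geq0$, $\Omega\neq0$ and $\mu>0$. The energies are real for all $\ell$ if and only if}
\begin{equation}
\left|\frac{eB_{\circ}}{2\alpha}-\Omega\beta_{1}\right|\leq\sqrt{m^{2}+k_{z}^{2}+\beta^{2}}.  \label{sharp}
\end{equation}

For example, a particle of constant mass $m>0$ with $V=S=0$ has no growing mode, for any $\ell$ and $k_{z}$, exactly when $|eB_{\circ}|\leq2\alpha m$. A cosmic string with $\alpha<1$ therefore lowers the critical field. For the equal mixture $\beta_{1}=\beta_{2}=\beta_{\circ}\neq0$ with $c\geq0$ and no magnetic field, there is instead a critical vorticity, $|\Omega|=\sqrt{m^{2}+\beta^{2}}/|\beta_{\circ}|$.

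Some condition on $c$ is necessary in Result 3. Indeed, (\ref{xi}) also holds at $|b|=\mu$, where for $n=0$ it gives
\[
\arg\xi=\frac{\pi}{4}+\frac{1}{4\mu j}\left(c+\mu\sqrt{\frac{\sqrt2-1}{2}}\right)+o(1/j).
\]
If the bracket is negative, complex energies are already present at $|b|=\mu$.

\section{Complete spectrum of PDM KG-Coulombic particles in G\"{o}del SR-type cosmic string spacetime}

In this section we take $\Omega>0$ and assume
\begin{equation}
\mu>0,\qquad b^{2}+4\kappa^{2}\leq3\mu^{2}.  \label{weak}
\end{equation}
The second inequality is weaker than (\ref{stable}). We treat $E>0$, since negative energies follow from (\ref{sym}). For real $s$, inequality (\ref{key}) gives
\begin{equation}
\phi_{u}'(s)\leq-1/\Omega^{2}\qquad\text{for all }s>0\text{ and all normalized }u\in\mathcal{Q}.  \label{mono}
\end{equation}
Let $\lambda_{0}(E)<\lambda_{1}(E)<\cdots$ be the eigenvalues of the self-adjoint operator $T(E)$, which is unitarily equivalent to $s^{2}P(s)$. They are continuous in $E$ and tend to infinity with $n$. By Sturm's theorem, the $n$th eigenfunction has $n$ nodes. By (\ref{mono}) and the min-max principle, $\lambda_{n}/s^{3}$ decreases strictly with $s$ and tends to $-\infty$.

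For small $E$, we apply (\ref{kappa}) with $\tau=1/s$ and with $c$ replaced by $c-2\beta_{1}E$. Calling the resulting constant $\kappa_{E}$, we get
\begin{equation}
T(E)\geq\mu^{2}-\kappa_{E}^{2}-E^{2},\qquad\kappa_{E}\to\kappa<\mu\quad\text{as }E\to0.  \label{gap}
\end{equation}
Hence $\lambda_{n}(E)>0$ for small $E$. In the limit, $T(0)\geq\mu^{2}-\kappa^{2}$, so $E=0$ is not an energy. Each $\lambda_{n}$ thus has exactly one positive zero $E_{n}^{+}=s_{n}^{2}/\Omega$, and
\begin{equation}
\operatorname{sgn}\lambda_{n}(E)=\operatorname{sgn}(E_{n}^{+}-E).  \label{sign}
\end{equation}

The KG charge of a normalized bound state with real energy is, up to a positive factor,
\[
\mathcal{N}=\int_{0}^{\infty}\left[(E+V)(1-\Omega^{2}r^{2})-\frac{\Omega}{\alpha}(\ell-eA_{\varphi})\right]|R|^{2}dr=-\tfrac12\langle R,\partial_{E}T\,R\rangle.
\]
The Hellmann-Feynman theorem, applied to both $T$ and $P/s$, gives $4E\mathcal{N}=-2E\lambda_{n}'(E)=-s^{4}\phi_{u}'(s)\geq E^{2}$. So the charge has the sign of the energy, although its density changes sign.

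By (\ref{phi}) and (\ref{mono}), each $\phi_{u}$ falls from $+\infty$ to $-\infty$. Its zero $s(u)$ is the unique positive root of the quartic
\begin{equation}
\frac{s^{4}}{\Omega^{2}}+\frac{2\beta_{1}}{\Omega}\left\langle\frac1x\right\rangle s^{3}-\left(\langle h\rangle+2j\right)s^{2}-\langle U\rangle s-b^{2}-\mu^{2}=0.  \label{quartic}
\end{equation}
We can now argue as in Duffin's theory of overdamped systems \cite{Duffin,Langer}. On the span of the first $n+1$ eigenfunctions of $P(s_{n})$ we have $\phi_{u}(s_{n})\leq0$, and so $s(u)\leq s_{n}$. On the other hand, every $(n+1)$-dimensional subspace of $\mathcal{Q}$ contains a normalized $u$ orthogonal to the first $n$ eigenfunctions. For this $u$ we have $\phi_{u}(s_{n})\geq0$, and so $s(u)\geq s_{n}$. This completes the proof of the following.

\medskip\noindent\textbf{Result 4.} \emph{Under (\ref{weak}), the real energies for given $\ell$ and $k_{z}$ form two unbounded sequences}
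\[
\cdots<E_{1}^{-}<E_{0}^{-}<0<E_{0}^{+}<E_{1}^{+}<\cdots.
\]
\emph{The state with energy $E_{n}^{\pm}$ is unique up to a factor, has $n$ nodes, and has charge of sign $\pm$. Moreover,}
\begin{equation}
E_{n}^{+}=\frac{1}{\Omega}\min_{\substack{X\subset\mathcal{Q}\\ \dim X=n+1}}\ \max_{\substack{u\in X\\ \|u\|=1}}s(u)^{2},\qquad E_{n}^{-}(\beta_{1},\tilde{B},j)=-E_{n}^{+}(-\beta_{1},-\tilde{B},-j).  \label{minmax}
\end{equation}
\emph{If (\ref{stable}) also holds, there are no other energies in the complex plane.}

\medskip In the notation of \cite{M22}, the state at $E=E_{n}^{+}$ is
\[
R\propto r^{L+1/2}e^{-\Omega Er^{2}/2-br}\,H_{B}\left(2L,\frac{2b}{s_{n}},\Lambda,\frac{2g(E)}{s_{n}},s_{n}r\right),
\]
and the Heun series need not terminate. Formula (\ref{minmax}) is also constructive. Restricting $X$ to the span of the first $N$ eigenfunctions of $h$ gives upper bounds that decrease to $E_{n}^{+}$ as $N\to\infty$. Indeed, these functions span a form core, so for any $s>s_{n}$ the $n$th Ritz eigenvalue of $P(s)$ is eventually negative. We now evaluate the levels in three regimes.

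\subsection{The KG-oscillator limit}

For $0<\varepsilon<1$, (\ref{coul}) and the inequality $2|b|x/s\leq\varepsilon x^{2}+b^{2}/(\varepsilon s^{2})$ give
\[
\pm\frac1s\left(2bx+\frac{g}{x}\right)\leq\varepsilon h+\frac{1}{\varepsilon s^{2}}\left[b^{2}+\frac{g^{2}}{(2L+1)^{2}}\right].
\]
Comparing the $n$th eigenvalue of $P(s_{n})$, which is zero, with those of $(1\pm\varepsilon)h$, we find that $E=E_{n}^{+}$ obeys
\begin{equation}
\left|E^{2}-2\Omega E(2n+L+j+1)-\mu^{2}-b^{2}\right|\leq2\varepsilon\Omega E(2n+L+1)+\frac1\varepsilon\left[b^{2}+\frac{g(E)^{2}}{(2L+1)^{2}}\right].
\end{equation}
Let $b,c,\beta_{1}\to0$ with $\mu>0$ fixed, so that this inequality keeps $E$ bounded. Then let $\varepsilon\to0$. It follows that
\begin{equation}
E_{n}^{\pm}\to\pm\left[\gamma_{\pm}+\sqrt{\gamma_{\pm}^{2}+\mu^{2}}\right];\qquad\gamma_{\pm}=\Omega(2n+L+1\pm j).
\end{equation}
These are the known KG-oscillator levels \cite{Carvalho,M22b}. The negative branch differs from the negative root of (\ref{old}), because normalizability requires the frequency $|\Omega E|$, as was recognized in \cite{M22b}.

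\subsection{The PDM KG-Coulombic limit at zero vorticity}

Let $\Omega\downarrow0$ with the other parameters of (\ref{radial}) fixed, and suppose that (\ref{weak}) holds strictly at $\Omega=0$. Then $b\to b_{0}=-\tilde{B}$. Put
\[
\tilde{n}=n+L+\tfrac12,\qquad g_{*}=c-2j\tilde{B},\qquad\mu_{*}=\sqrt{\mu^{2}+\tilde{B}^{2}}.
\]
Fix $E>0$, write $\omega=\Omega E$, and let $\epsilon_{n}$ be the $n$th eigenvalue of $K_{L}+(\omega r+b)^{2}+g/r$. At $\Omega=0$ the corresponding min-max value is $\epsilon_{n}^{C}=b_{0}^{2}-[g_{*}-2\beta_{1}E]_{-}^{2}/(4\tilde{n}^{2})$. We claim that
\begin{equation}
\epsilon_{n}\to\min\left\{\epsilon_{n}^{C},[b_{0}]_{+}^{2}\right\}.  \label{eps}
\end{equation}

Fixed trial functions in $C_{c}^{\infty}(0,\infty)$ give $\limsup\epsilon_{n}\leq\epsilon_{n}^{C}$. This is the required upper bound when $b_{0}\geq0$. When $b_{0}<0$, we also use functions in $C_{c}^{\infty}(\mathbb{R})$ translated to $r=|b|/\omega$. The potential tends to zero on their supports, and all min-max values of $-\partial_{r}^{2}$ on the line vanish. Hence $\limsup\epsilon_{n}\leq0$.

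For the lower bound, choose smooth functions with $\chi_{1}^{2}+\chi_{2}^{2}=1$, such that $\chi_{1}=0$ for $r\geq2\omega^{-1/2}$, $\chi_{2}=0$ for $r\leq\omega^{-1/2}$, and $\chi_{i}'=O(\omega^{1/2})$. By the IMS localization formula \cite{CFKS}, the quadratic form of $R$ equals the sum of those of $\chi_{1}R$ and $\chi_{2}R$, up to $O(\omega)\|R\|^{2}$. On the support of $\chi_{1}$ we have $(\omega r+b)^{2}=b_{0}^{2}+o(1)$. If $g<0$, we require $\chi_{1}R$ to be orthogonal to the first $n$ eigenfunctions of $K_{L}+g/r$. The first form is then at least $(\epsilon_{n}^{C}-o(1))\|\chi_{1}R\|^{2}$. The second is at least $([b_{0}]_{+}^{2}-o(1))\|\chi_{2}R\|^{2}$, because $K_{L}\geq0$ and $g/r=o(1)$ on the support of $\chi_{2}$. We have imposed at most $n$ linear conditions, so the max-min principle proves (\ref{eps}).

Consequently $\lambda_{n}(E)\to\min\{F_{n}(E),\,\mu^{2}+[b_{0}]_{+}^{2}-E^{2}\}$, where
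\[
F_{n}(E)=\mu_{*}^{2}-E^{2}-\frac{[g_{*}-2\beta_{1}E]_{-}^{2}}{4\tilde{n}^{2}}.
\]
This function is strictly concave, and $F_{n}(0)>0$ by (\ref{gap}). It therefore has a single positive zero $E_{n}^{C}$. If $g_{*}\geq2\beta_{1}\mu_{*}$, this zero is the continuum threshold $\mu_{*}$. Otherwise it is
\begin{equation}
E_{n}^{C}=\frac{\beta_{1}g_{*}+\tilde{n}\sqrt{4\mu_{*}^{2}(\tilde{n}^{2}+\beta_{1}^{2})-g_{*}^{2}}}{2(\tilde{n}^{2}+\beta_{1}^{2})},
\end{equation}
which is the Coulomb energy obtained separately at $\Omega=0$ in \cite{M22}. The sign rule (\ref{sign}) now gives
\begin{equation}
\lim_{\Omega\downarrow0}E_{n}^{+}=\begin{cases}E_{n}^{C}, & \tilde{B}\leq0,\\ \min\{E_{n}^{C},\mu\}, & \tilde{B}>0.\end{cases}  \label{limit}
\end{equation}
Thus the true levels have the Coulomb limit that (\ref{old}) lacks, with one exception. For $\tilde{B}>0$, the magnetic and rotational terms cancel on the distant ring $r=|b|/(\Omega E)$. States on this ring accumulate at $E=\mu$ and pass below any Coulomb level that lies above $\mu$.

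\subsection{Highly excited PDM KG-Coulombic states}

Now fix all parameters and let $n\to\infty$, so that $E=E_{n}^{+}\to\infty$. With $y=Er$, the radial equation reads $R_{yy}+[Q-(L^{2}-1/4)/y^{2}]R=0$, where
\[
Q=Q_{0}+\frac{2\beta_{E}}{y},\qquad Q_{0}=1-\frac{2j\Omega}{E}-\frac{\mu^{2}+(\Omega y+b)^{2}}{E^{2}},\qquad\beta_{E}=-\frac{g(E)}{2E}\to\beta_{1}.
\]
We count the nodes from both ends. Fix a large integer $p$. Below, $o(1)$ refers to $n\to\infty$ at fixed $p$, and the $O(1/p)$ terms are uniform for large $n$.

On bounded intervals, the suitably normalized regular solution converges to the regular Coulomb wave function of order $L-1/2$ and Sommerfeld parameter $-\beta_{1}$. So the $p$th node $y_{p}$ of $R$ tends to the $p$th positive zero $Y_{p}$ of that function. The standard Coulomb phase \cite{DLMF} gives
\begin{equation}
Y_{p}+\beta_{1}\ln2Y_{p}-\frac{\pi}{2}\left(L-\frac12\right)-\arg\Gamma\left(L+\tfrac12+i\beta_{1}\right)=p\pi+O(1/p).  \label{inner}
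\end{equation}
Here $\arg\Gamma$ is continuous in $\beta_{1}$ and vanishes at $\beta_{1}=0$. The integer on the right is fixed by continuity from the Bessel case $\beta_{1}=0$.

To the right of $y_{p}$ there are $n-p$ nodes, and $Q$ has a single zero $y_{*}\sim E/\Omega$. For $y\geq y_{*}/2$, in the variable $\eta=y/y_{*}$, we have $Q\to1-\eta^{2}$. This is a simple turning point problem with large parameter $y_{*}$, so the Airy approximation to the decaying solution holds with error $O(1/E)$ (\cite{Olver}, Ch.~11, Theorem 3.1). On $[y_{p},y_{*}/2]$ we have $Q\geq1/2$. The error of the Liouville-Green approximation there (\cite{Olver}, Ch.~6, Theorem 2.2) is bounded by a constant times $\int(|Q''|+Q'^{2}+y^{-2})dy=O(1/p+1/E)$. Since $y_{p}$ is node number $n-p+1$ counted from the right,
\begin{equation}
\int_{y_{p}}^{y_{*}}\sqrt{Q}\,dy+\frac{\pi}{4}=(n-p+1)\pi+O(1/p)+o(1).  \label{outer}
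\end{equation}
The integral is the sum of
\[
\int_{y_{p}}^{\infty}\sqrt{[Q_{0}]_{+}}\,dy=\frac{\pi E}{4\Omega}-\frac{\pi j}{2}-\frac{b}{\Omega}-Y_{p}+o(1)
\]
and
\[
\beta_{E}\int_{0}^{1}d\sigma\int_{y_{p}}\frac{dy}{y\sqrt{Q_{0}+2\sigma\beta_{E}/y}}=\beta_{1}\ln\frac{2E}{\Omega Y_{p}}+O(1/p)+o(1).
\]
In the last line the inner integral ends at the zero of the radicand, and we used $\int_{\varepsilon}^{1}d\eta/(\eta\sqrt{1-\eta^{2}})=\ln(2/\varepsilon)+o(1)$.

When (\ref{inner}) and (\ref{outer}) are added, $Y_{p}$ and $p\pi$ cancel. Letting first $n\to\infty$ and then $p\to\infty$, we obtain
\[
\frac{\pi E}{4\Omega}+\beta_{1}\ln\frac{4E}{\Omega}-\frac{b}{\Omega}-\arg\Gamma\left(L+\tfrac12+i\beta_{1}\right)=\frac{\pi}{2}(2n+L+j+1)+o(1).
\]
In particular $E\sim4\Omega n$, and therefore
\begin{equation}
E_{n}^{+}=2\Omega(2n+L+j+1)+\frac{4b}{\pi}-\frac{4\Omega}{\pi}\left[\beta_{1}\ln(16n)-\arg\Gamma\left(L+\tfrac12+i\beta_{1}\right)\right]+o(1).  \label{high}
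\end{equation}
The positive root of (\ref{old}) reproduces only the first term. Unless $\beta_{1}=b=0$, it can equal $E_{n}^{+}$ for at most finitely many $n$. For $\beta_{1}\neq0$ its error grows without bound.

\section{Concluding remarks}

We have studied the PDM KG-Coulombic particle of \cite{M22} without truncating the Heun series and without assuming that its energies are real. The single inequality (\ref{key}) excludes complex energies and, on the real axis, gives the monotonicity needed to count the levels. The following points summarize the outcome and its limits.

\begin{enumerate}
\item In the region (\ref{stable}) with $\mu>0$, formula (\ref{minmax}) gives every bound state energy, with no algebraic constraint among the couplings. The same levels connect the KG-oscillator to the zero-vorticity limit (\ref{limit}), which settles the difficulty raised in \cite{M22}. At high excitation they are given explicitly by (\ref{high}).

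\item For $\delta\geq0$ and $c\geq0$, inequality (\ref{sharp}) is necessary and sufficient for a real spectrum. The growing modes beyond it cannot be found by polynomial methods. Termination of the Heun series at degree $N$ requires $\pm\Lambda=2(N+L+1)$, and by (\ref{asym}) this equation has only real roots $E$.

\item The growing modes reach into the region of closed timelike curves. For such a normalized mode, $\langle R,T(E')R\rangle$ is a real quadratic in $E'$ with roots $E$ and $\bar{E}$. Hence $|E|^{2}(\Omega^{2}\langle r^{2}\rangle-1)=\langle T(0)\rangle\geq\mu^{2}-\kappa^{2}$, and $\Omega^{2}\langle r^{2}\rangle>1$ whenever $\kappa<\mu$. Our statements concern separated modes on the whole half-line, as in \cite{M22}. We make no claim about an initial value problem.

\item For $\delta\geq0$ and $c<0$, the spectrum is real if $b^{2}\leq\mu^{2}-2\kappa^{2}$ and contains complex energies if $b^{2}>\mu^{2}$. We have not located the threshold between these values. The exact threshold for $\delta<0$, and the counting of levels in sectors with $|j|-L\geq1$, also remain open.
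\end{enumerate}

\end{document}
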